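\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{Irrational Decay Exponents in Lattice Aggregation with a Localized Source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider clusters that hop on a lattice, merge on contact, and are fed by a source of monomers at the origin. Rate equations predict irrational exponents for the spatial decay of the monomer density. We prove that these exponents are exact for the stochastic particle system, for every cluster mass and every source strength. In three dimensions the density of clusters of mass $k$ is asymptotic to $A_k\,r^{-(\sqrt{17}+1)/2}$ with $0<A_k<\infty$, and we determine the amplitudes for a weak source. In two dimensions, where the ordinary rate equations fail, the density is $r^{-\sqrt{8}+o(1)}$. No closure assumption is made.
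\end{abstract}

\maketitle

\section{Introduction}

Clusters that diffuse and stick together are a basic model of aerosols and colloids. The traditional description \cite{SM17,book} neglects correlations between clusters. If monomers enter at a single point and the rates do not depend on mass, it gives the stationary equations
\begin{equation}
\label{rate}
\nabla^2 c_k+\kappa\sum_{i+j=k}c_ic_j-2\kappa c_k\sum_{j\ge1}c_j+J\delta_{k,1}\delta(\mathbf r)=0 .
\end{equation}
The total density was analyzed in Ref.~\cite{CRL}. Krapivsky \cite{PLK} deduced that the monomer density falls off as $r^{-\beta(d)}$, with
\begin{equation}
\label{beta}
\beta(3)=\frac{\sqrt{17}+1}{2},\qquad \beta(2)=\sqrt8 .
\end{equation}
In two dimensions his derivation uses a phenomenological, logarithmically corrected reaction rate (see also \cite{KR}).

It is not obvious that the particle system has these exponents. Monomers form a vanishing fraction of the clusters far from the source, and small masses are especially sensitive to fluctuations \cite{KRZ}. In one dimension, for instance, Eqs.~\eqref{rate} give $r^{-3}$ while the true decay is $r^{-5}$ \cite{CRL,PLK}.

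Earlier rigorous work is of two kinds. The first concerns branching processes. The numbers \eqref{beta} were found for super-Brownian motion by Abraham and Werner \cite{AW}. Mytnik and Perkins \cite{MP} showed that they control its small local times, which amounts to a rigorous analysis of the generating function of \eqref{rate}. Le Gall \cite{LG} recently obtained the corresponding exponents, on a logarithmic scale, for a branching random walk avoiding a point. In these models different lineages do not interact.

The second kind concerns the voter model, which is dual to lattice aggregation. Using invariance principles \cite{CDP}, Merle \cite{Merle} found the probability that a voter cluster reaches a distant site in $d=2,3$, and Holmes and Perkins \cite{HP} found the scaling limit of its range. Merle's theorem gives the leading behavior of the total density for an infinitely strong source. Monomers are rarer by a power of $r$, so they are hidden in the error terms of these results.

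Here we prove \eqref{beta} for the particle system in both dimensions. To our knowledge neither case has been established before. We build on the method of van den Berg and Kesten \cite{BK00,BK02}, extended to two dimensions in \cite{LTZ}, which derives an effective rate equation for the total density of a homogeneous system. The new step is to make the errors small relative to the density of the rare species. This requires showing that a monomer which has survived for a long time still sees a typical density of clusters around it.

Section~\ref{sec:model} defines the model and states the results. Section~\ref{sec:corr} collects facts about correlations. The proofs for $d=3$ and $d=2$ are in Secs.~\ref{sec:3} and \ref{sec:2}, and Sec.~\ref{sec:sum} is a summary.

\section{Lattice Model and Main Results}
\label{sec:model}

Each cluster on $\mathbb Z^d$ hops to each neighboring site at unit rate, and clusters on the same site merge. Monomers are injected at the origin at Poisson times of rate $J$, starting in the infinite past. We write $\xi_t$ for the set of occupied sites, $c_k(x)$ for the probability that $x$ holds mass $k$, $u_J=\sum_{k\geq1}c_k$ for the total density, and $r=|x|$.

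To construct the process, put a unit-rate Poisson process of arrows on each directed edge. A \emph{path} follows every arrow leaving its current site. Traced backward in time, the set of sites whose paths arrive at $x$ at time $0$ is a voter cluster, which dies out almost surely. Let $L$ be the total time during which this set contains the origin. Given $L$, the mass at $x$ is Poisson with mean $JL$, so
\begin{equation}
\label{dual}
c_k(x)=\frac{J^k}{k!}\,\E\big[L^ke^{-JL}\big],\qquad u_J(x)=\E\big[1-e^{-JL}\big].
\end{equation}
These are also the long-time limits for an initially empty lattice.

We now state the results; $\simeq$ means that the ratio tends to one. In three dimensions, for every $J>0$ and $k\ge1$,
\begin{equation}
\label{main3}
c_k(x)\simeq A_k(J)\,r^{-(\sqrt{17}+1)/2}\quad (r\to\infty),\qquad 0<A_k(J)<\infty .
\end{equation}
Put $\alpha=\beta(3)-2$ and $\kappa=6\gamma$, where $\gamma\approx0.6595$ is the escape probability of the simple random walk on $\mathbb Z^3$. Let $U$ be the positive decaying solution of $\nabla^2U=U^2-\delta$ in $\mathbb R^3$, and let $B=\lim_{r\to\infty}r^{\beta(3)}[2r^{-2}-U(r)]$. Then
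\begin{equation}
\label{amp}
A_k(J)\simeq\frac{B}{\kappa}\,\frac{\Gamma(k+\alpha)}{\Gamma(\alpha)\,k!}\,(\kappa J)^{-\alpha}\qquad(J\to0),
\end{equation}
and for any fixed $J$,
\begin{equation}
\label{cum}
\sum_{j=1}^k c_j(x)\simeq\frac{B}{\kappa\,\Gamma(1+\alpha)}\Big(\frac{k}{\kappa J}\Big)^{\alpha}r^{-\beta(3)}\qquad(k\to\infty,\ r/k\to\infty).
\end{equation}
In two dimensions, for every $J>0$ and $k\ge1$,
\begin{equation}
\label{main2}
c_k(x)=r^{-\sqrt8+o(1)},\qquad S(t)=t^{-\sqrt2+o(1)},
\end{equation}
where $S(t)$ is the probability that an injected monomer is still a monomer at age $t$.

Below, $\Delta$ is the lattice Laplacian, $P_t=e^{t\Delta}$ has kernel $p_t$, and $y\sim x$ means that $y$ is adjacent to $x$. The letters $C,c$ denote positive constants. They may depend on an arbitrary fixed upper bound $J_0$ on the source strength. A quantity is \emph{negligible} if it decays faster than every power of the large parameter. We use the following known facts.

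(i) Without a source, and from any initial state, a site is occupied at time $t\ge2$ with probability at most $C/t$ in $d=3$ and $Ct^{-1}\ln t$ in $d=2$ \cite{BG}.

(ii) In $d=2$, the function $u_\infty(x)=\Prob(L>0)$ is at most $Cr^{-2}\ln r$ for $r\ge2$ \cite{Merle,HP}. For fixed $y\neq0$, with $Ry$ rounded to the nearest site, $R^2u_\infty(Ry)/\ln R$ tends to a positive constant times $|y|^{-2}$ as $R\to\infty$ \cite{Merle}.

(iii) Two independent walks started at adjacent sites avoid each other up to time $t$ with probability $\gamma_t=\gamma+O(t^{-1/2})$ in $d=3$, and $\gamma_t\simeq\pi/\ln t$ in $d=2$. We also use the standard heat kernel, hitting, Harnack and gradient estimates \cite{LL}. In particular, if $|f|\le M$ and $|\Delta f|\le M/R^2$ in a ball of radius $R$, the gradient of $f$ at the center is $O(M/R)$. This gives compactness of the rescaled functions used below.

\section{Correlations}
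\label{sec:corr}

\subsection{Negative Correlations}

Start the process from a deterministic state or from the infinite past. The source may be on or off, and clusters may be deleted in a prescribed space-time region. For disjoint finite sets $V_1,\dots,V_n$,
\begin{equation}
\label{neg}
\Prob(\xi_t\text{ meets every }V_i)\le\prod_i\Prob(\xi_t\text{ meets }V_i).
\end{equation}
Inequalities of this type are due to Arratia \cite{Arr} and to van den Berg and Kesten \cite{BK02}. We give a proof that covers the source and the deletions.

Inequality \eqref{neg} holds for deterministic states. It is clearly preserved by emptying given sites and by filling one site with a given probability. Now apply an arrow $x\to y$ with probability $p$. After the arrow, $V$ is met if and only if $V'$ was met before, where $V'=V\cup\{x\}$ if $y\in V$ and $V'=V\setminus\{x\}$ otherwise. The sets $V_i'$ are disjoint; at most one has grown and at most one has shrunk. Let $h_i,h_i'$ be the probabilities that $V_i,V_i'$ were met. The new joint probability is at most
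\[
(1-p)\prod_ih_i+p\prod_ih_i'\le\prod_i\big[(1-p)h_i+ph_i'\big],
\]
because $(h_i'-h_i)(h_j'-h_j)\le0$ for the two sets that may change. The process is a limit of such steps: discretize time in a finite box, then remove the cutoffs. This proves \eqref{neg}.

Thus the probability that given sites are all occupied is at most the product of the individual probabilities. Taking complements in \eqref{neg} with $n=2$ and using induction gives the same for empty sites. Let $Y=\sum_b\theta_b\mathbf 1\{b\in\xi_t\}$ with $0\le\theta_b\le\theta$. Expand $e^{\lambda Y}$ in occupation variables for $\lambda>0$ and in vacancy variables for $\lambda<0$. All coefficients are nonnegative, so $\E e^{\lambda Y}$ is at most its value for independent sites \cite{PS}. Hence Bernstein's inequality holds:
\begin{equation}
\label{bern}
\Prob(|Y-\E Y|\ge v)\le2\exp\Big[-\frac{v^2}{2\theta(\E Y+v)}\Big].
\end{equation}

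\subsection{Correlation Functions}

Let $\rho(x_1,\dots,x_n)$ be the probability that all the $x_i$ are occupied, set to zero if two arguments coincide. For distinct sites other than the origin, stationarity gives the exact hierarchy
\begin{equation}
\label{hier}
\sum_i\Delta_{x_i}\rho(x_1,\dots,x_n)=\sum_i\sum_{z\sim x_i}\rho(x_1,\dots,x_n,z).
\end{equation}

The next estimate extracts the reaction rate from such equations. Let $\cB$ be a ball centered at $x$, and let $y\sim x$. Let $\varpi$ be the probability that one of two independent walks $X,X'$, started at $x,y$, leaves $\cB$ by a large time $T$. Suppose that for $0\le s\le T$ a function $f_s(a,b)$ vanishes at $a=b$, obeys $|f|\le M_1$ on $\cB$ and its boundary, and obeys $|(\partial_s-\Delta_a-\Delta_b)f|\le M_2$ for $a\ne b$ in $\cB$. Then both $f_T(x,y)$ and $f_T(y,x)$ equal
\begin{equation}
\label{pair}
\gamma_T\sum_{a,b\in\cB}p_T(x,a)p_T(x,b)f_0(a,b)+O\big(\gamma_TTM_2+\gamma_T\epsilon_TM_1+\varpi M_1\big),
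\end{equation}
where $\epsilon_T=T^{-1/4}$ in $d=3$ and $\epsilon_T\to0$ in $d=2$.

To prove this, extend $f_0$ by zero outside $\cB\times\cB$ and let $\sigma$ be the meeting time of the walks. Dynkin's formula gives
\[
f_T(x,y)=\E[f_0(X_T,X'_T);\sigma>T]+O\Big(M_2\int_0^T\gamma_s\,ds+\varpi M_1\Big),
\]
and the integral is $O(T\gamma_T)$. Replacing $\{\sigma>T\}$ by $\{\sigma>s\}$, with $s\le T/2$, costs at most $M_1(\gamma_s-\gamma_T)$. Now use the Markov property at time $s$ and the bound
\[
\|p_{T-s}(a,\cdot)-p_T(x,\cdot)\|_1\le C(|a-x|+\sqrt s)/\sqrt T .
\]
By the Cauchy--Schwarz inequality, replacing both kernels by $p_T(x,\cdot)$ costs at most $CM_1\sqrt{\gamma_ss/T}$. Choosing $s=\sqrt T$ in $d=3$ and $s=T/\ln^2T$ in $d=2$ gives \eqref{pair}.

For a function of one site obeying the analogous bounds, Dynkin's formula alone gives
\begin{equation}
\label{one}
f_T(x)=\sum_{a\in\cB}p_T(x,a)f_0(a)+O(TM_2+\varpi M_1).
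\end{equation}

\section{Mass Distribution in $d=3$}
\label{sec:3}

In this section $\beta=\beta(3)$, so $\beta(\beta-1)=4$. By \eqref{dual},
\begin{equation}
\label{gf}
\sum_{k\ge1}z^kc_k=u_J-u_{J(1-z)} .
\end{equation}
We therefore study $w=u_{J'}-u_J$ for $0\le J<J'\le J_0$. The key estimate is
\begin{equation}
\label{close3}
\big|\Delta w-\kappa(u_J+u_{J'})w\big|\le Cr^{-9/4}w+Cr^{-10}.
\end{equation}
Its main error term is proportional to $w$ itself, which will turn out to be much smaller than $u_J$.

\subsection{Closing the Hierarchy}

Couple the two processes so that $\xi\subset\xi'$, by using the same arrows and thinning the injections. The differences $m=\rho'-\rho$ are nonnegative and obey \eqref{hier}. We write $\lesssim$ for an inequality valid up to a factor $C(\ln r)^C$ and a negligible additive term.

A monomer injected during the last $r^2/\ln^2r$ time units is at $x$ with negligible probability. Fact (i), applied to the older clusters, gives $u_{J'}\lesssim r^{-2}$. Put
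\[
T=r^{12/7},\qquad \lambda=\sqrt T\ln r,\qquad Y(z)=\sum_ap_T(z,a)\mathbf 1\{a\in\xi_{-T}\},
\]
and define $Y'\ge Y$ from $\xi'$. The weights are at most $Cr^{-18/7}$, and $\E Y'(z)\lesssim r^{-2}$ for $|z-x|\le r/4$. By \eqref{bern}, outside an event of negligible probability,
\begin{equation}
\label{conc3}
|Y-\E Y|+|Y'-\E Y'|\lesssim r^{-16/7}.
\end{equation}
Since $Y'\le1$, the exceptional event contributes negligibly to every average below.

Let $n\le3$, and take distinct sites $x_1,\dots,x_n$ within $r/4$ of $x$. Suppose that they all lie in $\xi'_0$ while $x_1\notin\xi_0$. Apart from a negligible event, they are reached by non-intersecting paths from sites $a_i\in\xi'_{-T}$, with $a_1\notin\xi_{-T}$. Paths are independent until they meet, so for given $a_i$ this has probability at most $\prod_ip_T(a_i,x_i)$. Summing over the $a_i$ gives at most $(Y'-Y)(x_1)\prod_{i\ge2}Y'(x_i)$. Hence
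\begin{equation}
\label{m3}
m(x_1,\dots,x_n)\lesssim r^{2-2n}\sum_iP_Tw(x_i).
\end{equation}

Next we compare values of $w$ at nearby sites. Let $W(s)$ be the maximum of $w$ within distance $s$ of $x$, where $s\ge\lambda$ is a bounded multiple of $\lambda$. In the ball of radius $2s$, Eqs.~\eqref{hier} and \eqref{m3} give $0\le\Delta w\lesssim r^{-2}W(4s)$. So $w$ differs from the harmonic function with the same boundary values by $\lesssim s^2r^{-2}W(4s)$. Harnack's inequality yields
\[
W(s)-Cw(x)\lesssim r^{-2/7}W(4s).
\]
This can be iterated any fixed number of times, and $W\le1$. Therefore $W(3\lambda)\lesssim w(x)$, and $m\lesssim r^{2-2n}w(x)$ when all arguments are within $2\lambda$ of $x$.

Take $\cB$ of radius $\lambda$, so that $\varpi$ is negligible. Equation \eqref{one} gives
\begin{equation}
\label{smooth3}
|P_Tw(x)-w(x)|\lesssim r^{-2/7}w(x).
\end{equation}
Applying this to the pairs $(0,J)$ and $(0,J')$ shows that at $z=x$ we may replace $\E Y,\E Y'$ in \eqref{conc3} by $u_J,u_{J'}$.

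Finally apply \eqref{pair} to $f=m$. The error is $\lesssim(Tr^{-4}+T^{-1/4}r^{-2})w\lesssim r^{-16/7}w$. Up to a negligible term, the double sum is
\[
\E\big[(Y'+Y)(Y'-Y)\big]-\sum_ap_T(x,a)^2w(a),
\]
with $Y,Y'$ evaluated at $x$. The last sum is $\lesssim r^{-18/7}w$. In the average, $Y'-Y$ is nonnegative and has mean $P_Tw(x)$. Equations \eqref{conc3} and \eqref{smooth3} therefore give, for $y\sim x$,
\[
|m(x,y)-\gamma(u_J+u_{J'})w|\lesssim r^{-16/7}w .
\]
Summing over the six neighbors proves \eqref{close3}, since $16/7>9/4$.

\subsection{Total Density}

Let $R=1/(\kappa J)$. We show that
\begin{align}
\label{hydro}
&\kappa R^2u_J(Ry)\to U(y)\quad\text{as }J\to0,\text{ locally uniformly in }y\ne0,\\
\label{tot3}
&\big|\tfrac12\kappa r^2u_J(x)-1\big|\le C(R/r)^{1/5}\quad\text{for }x\ne0,\ 0<J\le J_0 .
\end{align}
Both follow from \eqref{close3} for the pair $(0,J)$, which reads
\begin{equation}
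\label{ueq}
|\Delta u_J-\kappa u_J^2|\le Cr^{-9/4}u_J+Cr^{-10}.
\end{equation}

On the whole lattice, $\Delta u_J=\sum_{y\sim x}\rho(x,y)-J(1-u_J)\delta_{x,0}$. Also $u_J\le J\,\E L\le CJ/(1+r)$, because $\E L$ is the Green function. So the rescaled density is at most $C/|y|$. By \eqref{neg}, the rescaled reaction term is at most $C/|y|^2$, which is integrable at the origin. With \eqref{ueq}, every subsequential limit solves $\nabla^2U=U^2-\delta$ and obeys $0\le U\le C/|y|$. The modulus of the difference of two such solutions is subharmonic by Kato's inequality and vanishes at infinity, so it is zero. Thus $U$ is unique, hence radial, and it is positive by the strong maximum principle. This proves \eqref{hydro}.

For \eqref{tot3} we use the barriers
\[
f_+=\frac{2}{\kappa r^2}\big(1+Kr^{-1/5}\big),\qquad f_-=\frac{2\theta}{\kappa r^2},\qquad \theta=\frac1{1+(KR/r)^{1/5}},
\]
with $K\ge1$. Using $d\theta/d\ln r=\theta(1-\theta)/5$, we find
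\begin{align*}
\Delta f_+-\kappa f_+^2&\le-\frac{2K}{\kappa}\,r^{-21/5}+O(Kr^{-6}),\\
\Delta f_--\kappa f_-^2&=\frac{2\theta(1-\theta)}{\kappa r^4}\Big[\frac75+\frac{1-2\theta}{25}\Big]+O(\theta r^{-6}).
\end{align*}
Since $1/5<1/4$, the first margin exceeds $Cr^{-9/4}f_++Cr^{-10}$ beyond a radius $r_1$ independent of $K$. Choose $K$ so that $f_+\ge1$ for $r\le r_1$. At a positive maximum of $u_J-f_+$ we would have $\Delta u_J\le\Delta f_+$. This contradicts \eqref{ueq}, because $\kappa s^2-Cr^{-9/4}s$ increases for $s\ge f_+$ when $r_1$ is large. Hence $u_J\le f_+$.

For the lower bound, \eqref{hydro} lets us fix $K$ so that $f_-\le u_J$ on the shell $R-1\le r<R$ for all small $J$. For $r\ge R$, the function $\theta$ is bounded below and $1-\theta\ge\frac12(R/r)^{1/5}$. So the second margin exceeds the error in \eqref{ueq} once $J\le J_1$, with $J_1$ small. The same comparison gives $u_J\ge f_-$ for $r\ge R$. For $r<R$ the lower bound in \eqref{tot3} is trivial, and for $J>J_1$ we use $u_J\ge u_{J_1}$. This proves \eqref{tot3}.

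\subsection{Decay Exponent}

Let $0<J<J'$ and $R=1/(\kappa J)$. Equations \eqref{close3} and \eqref{tot3} give
\[
\Delta w=Vw+O(r^{-10}),\qquad |r^2V-4|\le C(R/r)^{1/5}.
\]
Put $v_\pm=r^{-\beta}[1\mp(R/r)^{1/10}]$. Since $p(p-1)>4$ for $p>\beta$, we have
\[
\pm(V-\Delta)v_\pm\ge c\,r^{-\beta-2}(R/r)^{1/10}
\]
for $r\ge K_0R$, where $K_0$ is a large constant.

Suppose that $a_-\le r^\beta w\le a_+$ on a shell $r_*-1\le r<r_*$, with $r_*\ge K_0R$ and $a_-\ge0$. Let $\delta=C(R/r_*)^{1/10}$. The maximum principle for $\Delta-V$ shows that outside the shell $w$ lies between $(1-\delta)a_-v_--v_+/r_*$ and $(1+\delta)a_+v_++v_+/r_*$. The terms $v_+/r_*$ absorb the error $O(r^{-10})$. Thus
\begin{equation}
\label{prop}
(1-\delta)a_--r_*^{-1}\le r^\beta w\le(1+\delta)a_++r_*^{-1}\qquad(r\ge r_*).
\end{equation}

In particular $A=\limsup r^\beta w$ is finite. Choose sites $x_n$, with $r_n=|x_n|\to\infty$, along which it is attained. A subsequence of $r_n^\beta w(r_ny)$ converges locally uniformly to a solution of $\nabla^2\psi=4|y|^{-2}\psi$ on $y\ne0$. This solution obeys $\psi\le A|y|^{-\beta}$, with equality at a point of the unit sphere. By the strong maximum principle, $\psi=A|y|^{-\beta}$. So $r^\beta w\to A$ uniformly on the shells at $r_n$, and \eqref{prop} shows that $r^\beta w\to A$ as $r\to\infty$.

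By \eqref{gf}, the series $r^\beta\sum_kz^kc_k$ has a finite limit for each $0<z<1$. Its coefficients are nonnegative, so each $r^\beta c_k$ tends to a finite limit $A_k(J)$.

\subsection{Amplitudes}

Take $J'=J_0$ and let $J\to0$. By \eqref{hydro} and \eqref{tot3}, $\kappa R^2w(Ry)$ tends to $H=2|y|^{-2}-U\ge0$. This function solves $\nabla^2H=(2|y|^{-2}+U)H$ and is positive near the origin, so it is positive everywhere. Equation \eqref{prop} with $r_*=KR$ gives, uniformly in $r\ge KR$,
\[
\kappa R^{-\alpha}r^\beta w=K^\beta H(K)\big[1+O(K^{-1/10})\big]+o(1).
\]
Comparing two large values of $K$ shows that $K^\beta H(K)$ has a limit $B\in(0,\infty)$. Hence
\begin{equation}
\label{match}
u_{J_0}-u_J\simeq\frac B\kappa\,(\kappa J)^{-\alpha}r^{-\beta}\qquad(J\to0,\ Jr\to\infty).
\end{equation}
This is the particle counterpart of the estimates for the semilinear equation in \cite{MP}.

Equations \eqref{gf} and \eqref{match} give, as $J\to0$,
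\[
(\kappa J)^\alpha\sum_{k\ge1}A_k(J)z^k\to\frac B\kappa\big[(1-z)^{-\alpha}-1\big],
\]
which proves \eqref{amp}. For fixed $J$, take $J_0=J$ and $z=e^{-s/k}$. The same two equations give $k^{-\alpha}r^\beta\sum_jc_je^{-sj/k}\to(B/\kappa)(\kappa Js)^{-\alpha}$. The continuity theorem for Laplace transforms yields \eqref{cum}.

It remains to show that $A_k(J)>0$ for every $J$. By \eqref{dual} and H\"older's inequality, $f(J)=c_k/J^k$ satisfies
\begin{equation}
\label{convex}
f(J_2)\le f(J_1)^{\mu}f(J)^{1-\mu},\qquad J_2=\mu J_1+(1-\mu)J,\quad 0<\mu<1 .
\end{equation}
The limit $A_k/J^k$ satisfies the same inequality. Choose $0<J_1<J_2<J$ with $J_2$ so small that $A_k(J_2)>0$ by \eqref{amp}. Then $A_k(J)>0$, and \eqref{main3} is proved.

\section{Mass Distribution in $d=2$}
\label{sec:2}

Now $\beta=\sqrt8$. Only about $\ln r$ clusters lie at distances of order $r$, so density fluctuations are too likely to be discarded as in Sec.~\ref{sec:3}. We shall follow one monomer and show that its early history has little effect on what it meets later.

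For large $t$ put
\[
\ell=\ln t,\qquad T=t/\sqrt\ell,\qquad \cA_K=\{x:\ K^{-1}\le|x|/\sqrt t\le K\}.
\]
For $x\in\cA_K$, with $K$ fixed, let $\cB$ be the ball of radius $|x|/2$ about $x$. Then $\varpi\le Ce^{-c\sqrt\ell}$. We set
\[
Y=\sum_{b\in\cB}p_T(x,b)\mathbf 1\{b\in\xi_{t-T}\}.
\]

\subsection{Total Density}

We first prove that for each $J>0$,
\begin{equation}
\label{tot2}
u_J(x)\simeq\frac{2\ln r}{\pi r^2}.
\end{equation}
By (ii) and \eqref{neg}, $\rho(x_1,\dots,x_n)\le C(\ell/t)^n$ in $\cA_K$ for $n\le3$.

This bound improves by a factor $C/\ell$ when two arguments are adjacent. Indeed, the right side of \eqref{hier} is nonnegative. So, up to a negligible term, $\rho$ is at most its average over independent walks run for a time $\sqrt t$ and killed when two of them meet. They survive with probability at most $\gamma_{\sqrt t}\le C/\ell$, and they move farther than $t^{1/3}$ with negligible probability.

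In particular $|\Delta u_J|\le C\ell/t^2$. The gradient estimate then gives, uniformly in $J$,
\begin{equation}
\label{EY}
\E Y=u_J(x)+o(\ell/t).
\end{equation}
Apply \eqref{pair} to $\rho$, with $M_1=C\ell^2/t^2$ and $M_2=C\ell^2/t^3$. The double sum is $\E Y^2$ minus its diagonal terms. These terms and the variance of $Y$ are both at most $C\,\E Y/T=o(\ell^2/t^2)$. Hence
\[
\Delta u_J=\frac{4\pi}{\ell}\,u_J^2+o(\ell/t^2).
\]
So every subsequential limit $\psi(y)$ of $4\pi t\ell^{-1}u_J(y\sqrt t)$ solves $\nabla^2\psi=\psi^2$ on $y\ne0$.

Once the voter cluster contains the origin, it loses it at rate at most $4$. Thus $u_J\ge Ju_\infty/(J+4)$, and (ii) bounds $|y|^2\psi$ between two positive constants. The solutions obeying these bounds form a compact, scale-invariant family. The largest and smallest values $a$ of $|y|^2\psi$ over this family are therefore attained. Comparing $\nabla^2\psi$ with $\nabla^2(a|y|^{-2})$ at the point of contact gives $a^2\le4a$ for the largest and $a^2\ge4a$ for the smallest. So $\psi=4|y|^{-2}$, which is \eqref{tot2}.

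\subsection{A Tagged Monomer}

Let $\omega$ be a walk independent of $\xi$, started at time $0$ from a site $z$ with $|z|\le1$. Let $\cE_t$ be the event that $\omega_s\notin\xi_s$ for all $0\le s\le t$. Put $S(t)=\Prob(\cE_t)$ and
\[
q_t(x;y_1,\dots,y_n)=\Prob(\cE_t,\ \omega_t=x,\ y_1,\dots,y_n\in\xi_t),
\]
set to zero if two arguments coincide.

A path moves independently of $\xi$ until it meets $\xi$. So for $z=0$ the function $S$ is the one in \eqref{main2}, and the Mecke formula for the injections gives
\begin{equation}
\label{mecke}
c_1(x)=J\int_0^\infty q_t(x)\,dt .
\end{equation}
If $x\ne0$ is empty although $L>0$, some arrow leaving the empty origin starts a path that avoids $\xi$ and ends at $x$. The Mecke formula for these arrows gives
\begin{equation}
\label{mecke2}
\E[e^{-JL};L>0]\le\sum_{z\sim0}\int_0^\infty q_t(x)\,dt ,
\end{equation}
where $z$ is the starting site. The exact evolution equation is
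\begin{equation}
\label{qeq}
\partial_tq_t(x)=\Delta q_t(x)-\sum_{y\sim x}\big[q_t(x;y)+q_t(y;x)\big]-J\delta_{x,0}\,q_t(x).
\end{equation}
Away from the origin the higher functions obey equations of the same form. Each has a Laplacian in every argument, minus a sum of functions with one more argument, two of the arguments being adjacent.

We measure errors by
\[
\bar S=\bar S(t)=t^{-3/2}\Big[1+\sup_{s\le t}s^{3/2}S(s)\Big].
\]
Thus $S(s)\le(t/s)^{3/2}\bar S$ for $s\le t$. Since $\bar S\ge t^{-3/2}$, negligible terms can be dropped. All estimates up to Eq.~\eqref{close2} are uniform in $J\le J_0$.

For $3t/4\le s\le t$ and $n\le2$ we claim that
\begin{equation}
\label{qbound}
q_s(x;y_1,\dots,y_n)\le Cg(x)\prod_ih(y_i),
\end{equation}
where
\[
g(x)=\frac{\bar S}{t}\Big(1+\frac{|x|}{\sqrt t}\Big)^{-6},\qquad h(y)=\frac\ell t+\frac{\ell}{(1+|y|)^2}.
\]

To see this, note that the increment of $\omega$ over $[s',2s']$ is independent of $\cE_{s'}$. For $1\le s'\le t/4$, its $L^6$ norm on $\cE_{t/2}$ is therefore at most $CS(s')^{1/6}\sqrt{s'}\le C\bar S^{1/6}(ts')^{1/4}$. Summing over dyadic $s'$ gives
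\[
\E\big[(1+|\omega_{t/2}|/\sqrt t)^6;\cE_{t/2}\big]\le C\bar S .
\]
The heat kernel bound then yields $\Prob(\cE_{t/2},\omega_s=x)\le Cg(x)$. Given the history up to time $t/2$, the walk and $\xi$ evolve independently. At time $s$, a site $y$ holds one of the clusters present at time $t/2$ with probability at most $C\ell/t$, by (i). It holds a monomer injected later with probability at most $u_\infty(y)$. Now (ii) and \eqref{neg} give \eqref{qbound}.

The argument used above for $\rho$ applies to $q$ as well. For $t-T\le s\le t$, it improves \eqref{qbound} by a factor $C/\ell$ when all arguments lie in $\cA_{2\ell}$ and two of them are adjacent.

\subsection{Closing the Hierarchy}

The central estimate says that survival does not bias $Y$. For $x\in\cA_K$ and every $\epsilon>0$,
\begin{equation}
\label{dec}
\E\big[(|Y-\E Y|-\epsilon\ell/t)_+\,;\ \cE_{t-T}\big]=o(\bar S/t).
\end{equation}
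To prove it, put $\tau=t\exp(-\ell^{1/4})$ and $\tau'=\tau/\ell^2$, and consider the space-time box
\[
D=\{|y|\le\ell\sqrt\tau\}\times[-\tau,\tau].
\]
Call a path \emph{new} if it starts from an injection during $[-\tau,\tau']$. Let $\cE^D$ be the event that up to time $\tau'$ the walk $\omega$ avoids all new paths, each followed until it first leaves $D$. This event contains $\cE_{t-T}$. It depends only on $\omega$, the injections in $D$, and the arrows issuing from $D$. We show that $\cE^D$ is not much more likely than $\bar S$, and then that $D$ hardly affects $Y$.

First we bound $\Prob(\cE^D)$. Apart from a negligible event, the new paths stay in $D$ and $\omega$ makes at most $5\tau'$ jumps by time $\tau'$. Condition on $\omega$ and the new paths, with these properties and with $\cE^D$ holding. A cluster present at time $-\tau$ can hit $\omega$ only before it merges with a new path. Resample the arrows issuing from the new paths. Under the resampled arrows, the clusters present at time $-\tau$ form a sourceless process, independent of the conditioning, which contains all those not yet merged. By (i), its density after time $0$ is at most $C\ell/\tau$. So it meets $\omega$ by time $\tau'$ with probability at most $C\tau'\ell/\tau\le1/2$. Thus $\Prob(\cE^D)\le2S(\tau')$ up to a negligible term, and
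\begin{equation}
\label{ED}
\Prob(\cE^D)\le C\bar S\exp(2\ell^{1/4}).
\end{equation}

Next, let $\xi^-$ consist of the injected paths that have not visited $D$. Let $\zeta$ be the sourceless process started at time $\tau$ from the full disc of radius $2\ell\sqrt\tau$. Both are independent of $\cE^D$, and both obey \eqref{bern}. Apart from a negligible event, every path that visits $D$ lies in this disc at time $\tau$. Then
\begin{equation}
\label{sand}
Y^-\le Y\le Y^-+Z,
\end{equation}
where $Y^-$ and $Z$ are defined like $Y$ from $\xi^-$ and $\zeta$.

We claim that the non-increasing function $N(s)=\E|\zeta_s|$ satisfies $N(t/2)=o(\ell)$. We use the pairing argument of Ref.~\cite{BG}; see \cite{BCG} for closely related bounds. At time $2\tau$, all but a negligible expected number of clusters lie within $3\ell\sqrt\tau$ of the origin, so (i) gives $N(2\tau)\le C\ell^3$. Each cluster then moves as a random walk. For $\tau\ell^2\le s\le t/2$, the expected number outside the disc of radius $\ell^{1/16}\sqrt s$ is therefore $o(1)$.

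Suppose that $N(t/2)\ge\eta\ell$ for some fixed $\eta>0$. Cover the last disc by at most $\eta\ell/4$ squares of area $\sigma=C_\eta s\ell^{-7/8}$, and pair up the clusters within each square. The expected number of disjoint pairs is at least $N(s)/4$. Each pair merges within time $\sigma$ with probability at least $c/\ell$, so
\[
N(s+\sigma)\le(1-c/\ell)N(s).
\]
There is room for $c_\eta\ell^{9/8}$ such steps between $\tau\ell^2$ and $t/2$. This gives $N(t/2)\le C\ell^3\exp(-c_\eta\ell^{1/8})$, a contradiction for large $t$. The claim follows.

Consequently $\E Z\le CN(t/2)/t=o(\ell/t)$. On the event \eqref{sand},
\[
|Y-\E Y|\le|Y^--\E Y^-|+|Z-\E Z|+o(\ell/t).
\]
The weights in $Y^-$ and $Z$ are at most $C/T$, and their means are at most $C\ell/t$. By independence and \eqref{bern}, the left side of \eqref{dec} is at most $C\Prob(\cE^D)(\ell/t)\exp(-c_\epsilon\sqrt\ell)$, up to a negligible term. Together with \eqref{ED}, this proves \eqref{dec}.

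Now apply \eqref{pair} to $q_s(a;b)$ on $[t-T,t]$, with $M_1=C\bar S\ell/t^2$ and $M_2=C\bar S\ell/t^3$. For $y\sim x$, both $q_t(x;y)$ and $q_t(y;x)$ equal
\[
\gamma_T\,\E\big[p_T(x,\omega_{t-T})\,Y;\ \cE_{t-T},\ \omega_{t-T}\in\cB\big]+o(\bar S/t^2).
\]
By \eqref{one}, the same average without $Y$ is $q_t(x)+o(\bar S/t)$, which is $O(\bar S/t)$. Since $p_T\le C/T$ and $\epsilon$ is arbitrary, Eqs.~\eqref{dec} and \eqref{EY} let us replace $Y$ by $u_J(x)$. Equation \eqref{qeq} becomes
\begin{equation}
\label{close2}
\partial_tq_t=\Delta q_t-\frac{8\pi}{\ell}\,u_J\,q_t+o(\bar S/t^2)\qquad\text{in }\cA_K .
\end{equation}
By \eqref{tot2}, the absorption rate here is $[8+o(1)]/r^2$.

\subsection{Monomer Density}

Since $\beta^2=8$, we have $\Delta r^\beta\simeq8r^{\beta-2}$. Thus the moment
\[
\Phi(t)=\sum_x|x|^\beta q_t(x)
\]
should be almost conserved. We compute $t\Phi'$ from \eqref{qeq}, moving $\Delta$ onto $|x|^\beta$, and split the sum into three regions. In $\cA_K$, diffusion and absorption cancel by \eqref{close2}, leaving $o(t^{\beta/2}\bar S)$. In $\cA_\ell\setminus\cA_K$, the improved form of \eqref{qbound} gives $O(K^{\beta-4}t^{\beta/2}\bar S)$. Outside $\cA_\ell$, the bound \eqref{qbound} itself gives $O(\ell^{\beta-3}t^{\beta/2}\bar S)$. Since $\beta<3$ and $K$ is arbitrary,
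\begin{equation}
\label{Phi}
t\,\Phi'(t)=o(t^{\beta/2}\bar S).
\end{equation}
The lower bound on $\Phi'$ in \eqref{Phi} is uniform in $J\le J_0$, because $u_J\le u_{J_0}$.

Conversely, splitting the sum for $S$ at $|x|=\sqrt t/K$ and using \eqref{qbound} gives, for large $t$,
\[
S(t)\le K^\beta t^{-\beta/2}\Phi(t)+CK^{-2}\bar S(t).
\]
Fix $K$ with $CK^{-2}\le1/2$, multiply by $t^{3/2}$, and take the supremum over earlier times. With $\nu=(3-\beta)/2>0$ and $F(t)=t^\nu\Phi(t)$, we obtain
\begin{equation}
\label{SF}
t^{3/2}\bar S(t)\le C\Big[1+\sup_{s\le t}F(s)\Big].
\end{equation}

\emph{Upper bound.} Equations \eqref{Phi} and \eqref{SF} give $t\Phi'\le o(1)[1+\sup_{s\le t}\Phi(s)]$. Hence $\Phi\le t^{o(1)}$ and $S\le\bar S\le t^{-\beta/2+o(1)}$. In \eqref{mecke} and \eqref{mecke2}, the times $t\le r^2/\ln^2r$ contribute negligibly. At later times $q_t\le C\bar S/t$. Therefore, for every $J$,
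\begin{equation}
\label{upper}
c_1(x)+\E[e^{-JL};L>0]\le r^{-\beta+o(1)} .
\end{equation}

\emph{Lower bound.} Take $z=0$. By \eqref{Phi} and \eqref{SF},
\[
tF'\ge\nu F-\epsilon(t)\Big[1+\sup_{s\le t}F(s)\Big],
\]
where $\epsilon(t)\to0$ uniformly in $J\le J_0$. For $J=0$, the function $F=F_0$ is increasing and unbounded. Fix $t_0$ such that $F_0(t_0)\ge2$ and $\epsilon(t)\le\nu/8$ for $t\ge t_0$. We always have $F\le F_0$, and for small $J$ we have $F(t_0)\ge F_0(t_0)/2$. The bracket is then at most $3F$ at $t_0$. As long as it is at most $4F$, the function $F$ increases, and so the bracket stays at most $3F$. This bound therefore holds for all $t\ge t_0$.

By \eqref{SF} and \eqref{qbound}, $\Phi$ and $t^{\beta/2}\bar S$ are now within constant factors of each other. Then \eqref{Phi} gives $\Phi=t^{o(1)}$ and $\bar S=t^{-\beta/2+o(1)}$. By \eqref{qbound}, a large fixed annulus $\cA_K$ carries at least half of $\Phi$, so
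\[
S(t)\ge\sum_{x\in\cA_K}q_t(x)\ge c\bar S .
\]

For $t\le s\le2t$, Eq.~\eqref{close2} gives $\partial_sq_s\ge\Delta q_s-Cq_s/t-o(\bar S/t^2)$ in $\cA_{2K}$. Here we used $\bar S(s)\le C\bar S(t)$. The heat kernel at time $t$, killed outside $\cA_{2K}$, is at least $c/t$ between any two points of $\cA_K$. Hence $q_{2t}(x)\ge c\bar S/t$ throughout $\cA_K$. Integrating over $r^2\le t\le2r^2$ in \eqref{mecke} gives $c_1(x)\ge r^{-\beta-o(1)}$.

These lower bounds hold for small $J$. Both $c_1/J$ and $S(t)$ are Laplace transforms in $J$ of positive measures, so both satisfy \eqref{convex}. Using the lower bound at a small $J_2$ and the upper bound at $J_1<J_2$ extends the lower bounds to every $J$. This proves \eqref{main2} for $S$ and for $k=1$.

\subsection{Heavier Clusters}

By \eqref{dual}, $c_k\le C_k\,\E[e^{-JL/2};L>0]$, so \eqref{upper} gives the upper bound. For any $\epsilon>0$, Eq.~\eqref{upper} also gives
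\[
\E\big[Le^{-JL};\,L\le r^{-\epsilon}\big]\le r^{-\beta-\epsilon+o(1)}=o(c_1).
\]
Thus for large $r$ at least half of $c_1$ comes from $L>r^{-\epsilon}$, and $c_k\ge(Jr^{-\epsilon})^{k-1}c_1/(2\,k!)$. This completes the proof of \eqref{main2}.

\section{Summary}
\label{sec:sum}

We proved that the exponents $(\sqrt{17}+1)/2$ and $\sqrt8$, predicted in Ref.~\cite{PLK} from rate equations, govern the stochastic aggregation process on the cubic and square lattices. In three dimensions each density is asymptotically a pure power law. For a weak source or for large masses, the lattice enters the amplitude only through the escape probability $\gamma$. In two dimensions we also found the survival exponent $\sqrt2$ of an injected monomer. By \eqref{dual}, the same results describe the rare event that a voter cluster reaches a distant site but occupies it only briefly.

Two questions remain open. Our two-dimensional result leaves the factor $r^{o(1)}$ undetermined, and a power of $\ln r$ is not excluded. Also, the construction by arrows and the inequality \eqref{neg} rely on mass-independent hopping rates, so Brownian coagulation with a localized source will require other methods.

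\end{document}
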